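# Entanglement entropy of a scalar field across an arbitrary boundary in a static curved space-time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations on a radial lattice indicate that the vacuum entanglement entropy of a sphere in the Einstein universe is proportional to its area, with the same coefficient as in flat space. We prove an area law of this kind without any symmetry. The field is regulated covariantly, on a Poisson–Voronoi lattice of spacing $a$. In every closed static space-time with $d\ge3$ space dimensions, and for every measurable region, $a^{d-1}$ times the mean entropy converges to $\kappa$ times the boundary area, whether that area is finite or infinite. The constant $\kappa>0$ does not depend on the curvature, the redshift, the mass or the shape of the region. The same holds for all Rényi entropies of order at least $1/2$. In the Einstein universe we also prove that, at leading order, spheres have the least entropy among all boundaries enclosing a given volume.

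## I. Introduction

The entropy of a black hole is one quarter of its horizon area in Planck units. Bombelli et al. [1] and Srednicki [2] found a possible origin for this law: in Minkowski space-time, the vacuum of a scalar field is entangled across a surface by an amount proportional to its area. Horizons, however, lie in curved space-times, where dimensional analysis allows the entropy to depend on the curvature as well. Ried [3] examined this possibility numerically for spheres in the Einstein universe and found no such dependence. Later computations reproduced the leading term with high precision and determined logarithmic corrections [4,5]. All of them rely on spherical symmetry.

For general geometries, an area term is predicted by formal replica and heat-kernel calculations [6,7]. The rigorous results are more limited. Gapped harmonic lattices satisfy area bounds for arbitrary regions [8,9], and a gapless case is treated for planar cuts in Ref. [10]. A limiting area coefficient exists for localized fermions on a flat lattice [11]. In flat space, strong subadditivity and Poincaré symmetry constrain any finite entropy function to an area form [12]. None of these results gives the asymptotic entropy of a gapless field in a general curved background.

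The choice of regulator matters here. A radial lattice is adapted to one family of surfaces. A cubic lattice has preferred directions, and replaces a sphere of radius $R$ by a staircase of area $6\pi R^2$ [3]. We use the random lattice of Christ, Friedberg and Lee [13], whose distribution is built from the spatial metric alone. (Space-time sprinklings have been used in simulations of entanglement in causal sets [14].) We prove that the entropy $S$ of any region $\Omega$ with boundary area $A(\Omega)$ obeys

$$
\lim_{a\to0}a^{d-1}\,\mathbb E\,S(\Omega)=\kappa\,A(\Omega),\tag{1}
$$

with a single constant $\kappa$ for all closed static space-times of a given dimension. Both sides may be infinite. In this respect Eq. (1) is an analogue for entanglement of the Bourgain–Brezis–Mironescu and Dávila characterization of perimeter [15]. To our knowledge it is the first proof of a curvature-independent area law for a scalar field and general regions.

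Section II defines the model, expresses the entropy through a sum over the bonds that cross the boundary, and derives bounds. Section III reduces the leading term to a flat-space quantity. Section IV proves Eq. (1) and the minimizing property of spheres, and Sec. V concludes.

## II. General framework

### The model

Consider the metric $ds^2=N^2dt^2-h$. Here $(M,h)$ is a smooth, compact, connected Riemannian manifold without boundary, of dimension $d\ge3$, and the lapse $N$ is smooth and positive on $M$. The field has Hamiltonian $\frac12\int N(\pi^2+|\nabla\varphi|^2+V\varphi^2)$, where $V$ collects the mass and the curvature coupling. We allow $V$ to depend on $a$, and assume that it is continuous, with

$$
\mu_a^2\le V\le V_0,\qquad 0<\mu_a\le1,\qquad a^{d-1}\ln\mu_a\to0 .\tag{2}
$$

Some lower bound is needed, since at $V=0$ the constant mode has no ground state. Condition (2) covers any fixed positive mass, and conformal coupling in the Einstein universe. It also covers a massless field whose zero mode is regulated by a mass as small as $e^{-1/a}$. In every case the gap vanishes in lattice units.

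The sites form a Poisson process $X$ of density $a^{-d}$ on $M$. The cell of a site $x$ consists of the points for which $x$ is a nearest site. Let $m_x$ be its volume and $\rho_x$ its largest distance from $x$. Write $\ell_{xy}$ for geodesic distance and $\sigma_{xy}$ for the area of the face shared by two cells. A *bond* is a pair of sites with $\sigma_{xy}>0$. With $c_{xy}=\sigma_{xy}/\ell_{xy}$, the lattice Hamiltonian is

$$
H=\frac12\sum_xN_x\Big(\frac{p_x^2}{m_x}+m_xV_x\varphi_x^2\Big)+\frac12\sum_{\rm bonds}\frac{N_x+N_y}2\,c_{xy}(\varphi_x-\varphi_y)^2 .\tag{3}
$$

Fix $r_0>0$ so small that, on every ball $B(x,10r_0)$, normal coordinates distort distances and volumes by at most a factor 2, and the Laplacian of $z\mapsto\ell_{xz}^2/2$ is at most $2d$. Let $\mathcal G$ be the event that $\rho_x\le r_0$ for all sites and $X$ is nonempty. Covering $M$ by finitely many small balls shows that $\mathcal G$ fails with probability at most $Ce^{-ca^{-d}}$.

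For a Borel set $\Omega\subset M$, chosen independently of $X$, let $S_\alpha(\Omega)$ be the ground-state Rényi entropy of the sites in $\Omega$. We set it to zero outside $\mathcal G$. We take $1/2\le\alpha<\infty$. The von Neumann entropy is $S=S_1$, and $S_{1/2}$ is the logarithmic negativity.

The area $A(\Omega)\in[0,\infty]$ is the De Giorgi perimeter, that is, the total variation of $1_\Omega$ [16]. For a piecewise smooth region it is the usual area of the boundary.

From now on lengths are measured in units of $a$, except in $A(\Omega)$ and where stated otherwise. Thus $X$ has unit density, $V$ becomes $a^2V$, and $r_0$ becomes $r_0/a$. Constants $c,C>0$ may depend on $M,h,N,V_0,\alpha$, but not on $a$, $X$ or $\Omega$. We always take $a$ sufficiently small.

### The entropy and the cut bonds

In the variables $q_x=(m_x/N_x)^{1/2}\varphi_x$, the oscillators in (3) have unit mass and potential energy $\frac12q^TKq$. The matrix $K$ is positive definite, with nonpositive off-diagonal entries. Let $W=K^{1/2}$, let $e_x$ be the standard basis vectors, and let $P$ project onto the sites in $\Omega$.

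The reduced state is a product of thermal oscillators. Their Boltzmann factors $\xi_j$ are fixed by the eigenvalues $1+s_j^2$ of $PWPW^{-1}P$ on the range of $P$, through $s_j^2=4\xi_j/(1-\xi_j)^2$ [2,17]. Define

$$
f(s)=\frac{\alpha\ln(1-\xi)-\ln(1-\xi^\alpha)}{2(1-\alpha)},\qquad \xi=\frac{\sqrt{1+s^2}-1}{\sqrt{1+s^2}+1},
$$

taking the limit at $\alpha=1$. Then $S_\alpha=2\sum_jf(s_j)$. The function $f$ is even, increases with $|s|$, and vanishes at zero. Its derivative is $O(|s|^{2\alpha-1}+|s\ln|s||)$ near zero and $O(1/|s|)$ at infinity. Hence $f$ is Lipschitz, and $f(s)\le C\ln(1+|s|)$.

Consider $Q=W^{1/2}PW^{-1/2}$, an operator familiar from modular theory [18]. Since $Q^2=Q$, it has the block form $\begin{pmatrix}1&Y\\0&0\end{pmatrix}$ with respect to its range and the orthogonal complement. The nonzero eigenvalues of $Q^TQ$ are the $1+s_j^2$, so the nonzero singular values of $Y$ are the nonzero $s_j$. The Hermitian matrix $i(Q-Q^T)$ therefore has eigenvalues $\pm s_j$, apart from zeros, and

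$$
S_\alpha=\operatorname{Tr}f(D),\qquad D=i(Q-Q^T)=iW^{-1/2}[W,P]W^{-1/2}.\tag{4}
$$

By Lidskii's theorem [19], Hermitian matrices satisfy

$$
|\operatorname{Tr}f(D_1)-\operatorname{Tr}f(D_2)|\le C\|D_1-D_2\|_1,\tag{5}
$$

where $\|\cdot\|_1$ is the trace norm.

The identity $[K,P]=W[W,P]+[W,P]W$ gives $[W,P]=\int_0^\infty e^{-tW}[K,P]e^{-tW}dt$. Only *cut* bonds, with $x\in\Omega$ and $y\notin\Omega$, contribute to $[K,P]$. Thus

$$
D=\sum_{\rm cut}D_{xy},\qquad D_{xy}=iK_{xy}\int_0^\infty(u_yu_x^T-u_xu_y^T)\,dt,\qquad u_z=W^{-1/2}e^{-tW}e_z.\tag{6}
$$

Each $D_{xy}$ is independent of $\Omega$, and is unchanged if $K$ is multiplied by a positive constant.

For a real function $T$ of $K$, put $\|T\|_z^2=\langle e_z,T^2K^{-1}e_z\rangle=2\int_0^\infty\|Tu_z\|^2dt$. The Cauchy–Schwarz inequality in $t$ gives

$$
\|TD_{xy}T'\|_1\le\tfrac12|K_{xy}|\big(\|T\|_x\|T'\|_y+\|T\|_y\|T'\|_x\big).\tag{7}
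$$

### Estimates on the lattice

A random lattice contains arbitrarily short bonds and irregular cells. Nevertheless, the next two estimates hold for every configuration in $\mathcal G$.

**Lemma 1.** *If $\rho_x\le r_0/a$, then $\sum_y\sigma_{xy}\ell_{xy}\le Cm_x$. Consequently, on $\mathcal G$,*

$$
|K_{xy}|\le C\ell_{xy}^{-2}\quad(x\ne y),\qquad K_{xx}\le C\big(1+\max_{y\neq x:\,\sigma_{xy}>0}\ell_{xy}^{-2}\big).\tag{8}
$$

*Proof.* At a point $z$ of the cell, let $v_w=\exp_z^{-1}w$. On the face shared with $y$ we have $|v_x|=|v_y|$, and the gradient of $(\ell_{zx}^2-\ell_{zy}^2)/2$ is $v_y-v_x\ne0$. The face therefore lies in a smooth hypersurface, with outward normal $n=(v_y-v_x)/|v_y-v_x|$. Three distinct points of a sphere are not collinear, so different faces meet in codimension two.

The vector field $-v_x=\nabla_z\ell_{zx}^2/2$ has divergence at most $2d$. On the face,

$$
-v_x\cdot n=\tfrac12|v_y-v_x|\ge\tfrac14\ell_{xy}.
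$$

The divergence theorem gives the first claim. Since $c_{xy}\ell_{xy}^2=\sigma_{xy}\ell_{xy}$, Eq. (8) follows. ∎

**Lemma 2.** *On $\mathcal G$, for every $\lambda\ge a^2$,*

$$
\langle e_x,1_{[0,\lambda]}(K)e_x\rangle\le Cm_x\lambda^{d/2}.\tag{9}
$$

*Proof.* We follow the finite-volume argument of Ref. [20]. Regard $\varphi$ as a function on $M$ that is constant on each cell. In lattice units, the Sobolev inequality for functions of bounded variation reads

$$
\|w\|_{d/(d-1)}\le C\big(\mathrm{TV}(w)+a\|w\|_1\big).
$$

Apply it to $w=|\varphi|^\gamma$, with $\gamma=2(d-1)/(d-2)$, and set $r=2d/(d-2)=2(\gamma-1)$. By Cauchy–Schwarz and Lemma 1,

$$
\mathrm{TV}(w)\le\gamma\sum_{\rm bonds}\sigma_{xy}\big(|\varphi_x|^{\gamma-1}+|\varphi_y|^{\gamma-1}\big)|\varphi_x-\varphi_y|\le C\|\varphi\|_r^{\gamma-1}\,(q^TKq)^{1/2}.
$$

Also $\|w\|_1\le\|\varphi\|_2\|\varphi\|_r^{\gamma-1}$ and $\|w\|_{d/(d-1)}=\|\varphi\|_r^\gamma$. Hence $\|\varphi\|_r^2\le C\,q^T(K+a^2)q$.

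The right side is a Dirichlet form for the measure $m_x/N_x$. For such forms, this Sobolev inequality implies that the heat kernel is at most $Ct^{-d/2}$ [21]. That is, $\langle e_x,e^{-t(K+a^2)}e_x\rangle\le Cm_xt^{-d/2}$. Take $t=1/\lambda$. ∎

To average over $X$, define $b_{xy}=(1+\ell_{xy}^{-2})(1+m_x+m_y)$ for bonds, and $b_{xy}=0$ otherwise. Let $\mathbb E_{xy}$ denote the expectation with sites added at $x$ and $y$. By the Mecke formula [22], the mean of a sum over pairs of sites is the integral of $\mathbb E_{xy}$ over $x$ and $y$.

Cells are star-shaped along minimizing geodesics. So if $\rho_x>\rho$, some point at distance $\rho$ from $x$ is the center of an empty ball of radius $\rho$. Covering that sphere by a bounded number of balls of radius $\rho/2$ gives

$$
\Pr(\rho_x>\rho)\le Ce^{-c\rho^d},\qquad \rho\le r_0/a.\tag{10}
$$

Adding sites only shrinks cells, so this holds under $\mathbb E_{xy}$ too. A bond requires $\rho_x\ge\ell_{xy}/2$, and $m_x\le C\rho_x^d$. Therefore

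$$
\mathbb E_{xy}[b_{xy}^2;\mathcal G]^{1/2}\le C(1+\ell_{xy}^{-2})e^{-c\ell_{xy}^d}.\tag{11}
$$

For $k\ge0$ supported in $[0,2r_0/a]$ we also have

$$
\iint|1_\Omega(x)-1_\Omega(y)|\,k(\ell_{xy})\,dx\,dy\le Ca^{1-d}A(\Omega)\int_0^\infty k(\ell)\,\ell^d\,d\ell.\tag{12}
$$

To see this, replace $1_\Omega$ by a smooth function, integrate its gradient along the geodesic from $x$ to $y$, and use the invariance of the Liouville measure. Then approximate $1_\Omega$ in $L^1$, with convergence of the total variation. Equations (8), (11) and (12) give

$$
\mathbb E\Big[\sum_{\rm cut}b_{xy};\mathcal G\Big]\le Ca^{1-d}A(\Omega),\qquad \mathbb E[\operatorname{Tr}K;\mathcal G]\le Ca^{-d}.\tag{13}
$$

### Upper and lower bounds

Define

$$
\beta_a=a^{d-1}\ln\frac1{a\mu_a},\qquad J_a(\Omega)=a^{d-1}\iint_{1\le\ell_{xy}\le2}|1_\Omega(x)-1_\Omega(y)|\,dx\,dy .
$$

By (2), $\beta_a\to0$.

**Lemma 3.** *Uniformly over all Borel sets $\Omega$,*

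$$
cJ_a(\Omega)\le a^{d-1}\mathbb ES_\alpha(\Omega)\le C\big(A(\Omega)+\beta_a\big).\tag{14}
$$

*Proof of the upper bound.* Let $\Pi=1_{(a^2,\infty)}(K)$. Summing (9) over sites at $\lambda=a^2$ shows that $\Pi$ removes at most $C$ modes. Cauchy interlacing then gives

$$
0\le\operatorname{Tr}f(D)-\operatorname{Tr}f(\Pi D\Pi)\le Cf(\|D\|).
$$

The smallest eigenvalue of $K$ is at least $ca^2\mu_a^2$, so $\|D\|\le\|Q\|\le C(\operatorname{Tr}K/a^2\mu_a^2)^{1/4}$. By (13) and Jensen's inequality,

$$
a^{d-1}\,\mathbb E\big[|S_\alpha-\operatorname{Tr}f(\Pi D\Pi)|;\mathcal G\big]\le C\beta_a.\tag{15}
$$

Since $d\ge3$, summing (9) over dyadic intervals of $\lambda$ gives $\|\Pi\|_z^2\le C(1+m_z)$. Equations (7) and (8) now yield

$$
\|\Pi D_{xy}\Pi\|_1\le Cb_{xy}.\tag{16}
$$

Combine this with (5), (13) and (15).

*Proof of the lower bound.* We use $W=\frac2\pi\int_0^\infty[1-t^2(K+t^2)^{-1}]\,dt$. The expansion of $(K+t^2)^{-1}$ about the diagonal of $K+t^2$ converges and has nonnegative entries. Its first off-diagonal term gives, for $x\neq y$,

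$$
-W_{xy}\ge\frac2\pi\int_0^\infty\frac{t^2|K_{xy}|\,dt}{(K_{xx}+t^2)(K_{yy}+t^2)}=\frac{|K_{xy}|}{\sqrt{K_{xx}}+\sqrt{K_{yy}}}.
$$

A positive definite matrix with nonpositive off-diagonal entries is at most twice its diagonal. This applies to $W$. Moreover $W_{xx}\le\sqrt{K_{xx}}$.

Label the blocks of $W$ by 1 for $\Omega$ and 2 for its complement, and put $\Gamma=W_{11}^{-1/2}W_{12}W_{22}^{-1/2}$. The Schur complement formula gives $S_2=\frac12\sum_j\ln(1+s_j^2)=-\frac12\ln\det(1-\Gamma\Gamma^T)$. Every state satisfies $S_\alpha\ge S_\infty\ge S_2/2$, so

$$
S_\alpha\ge\frac14\operatorname{Tr}\Gamma\Gamma^T\ge\frac1{16}\sum_{\rm cut}\frac{W_{xy}^2}{W_{xx}W_{yy}}\ge\frac1{64}\sum_{\rm cut}\frac{K_{xy}^2}{\max(K_{xx},K_{yy})^2}.\tag{17}
$$

Now add sites $x,y$ with $1\le\ell_{xy}\le2$. Consider the event that $\mathcal G$ holds, no other site lies in $B(x,5)$, and $\rho_x,\rho_y\le\rho_*$. By (10), its probability is at least $c$ if $\rho_*$ is a large enough constant. On this event the common face contains the part of the bisector within distance $1/2$ of the midpoint. Thus $|K_{xy}|\ge c$, while $K_{xx},K_{yy}\le C$ by (8). The Mecke formula applied to (17) completes the proof. ∎

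## III. Reduction to flat space-time

In this section $A(\Omega)<\infty$. We first approximate the entropy by a sum of terms that each depend on a bounded number of lattice spacings. We then evaluate that sum using flat geometry.

### Localization

Fix $0<\varepsilon<1$ and $L\ge2$. Choose a continuous function $0\le\zeta\le1$ that equals 1 on $[\varepsilon,1/\varepsilon]$ and vanishes outside $[\varepsilon/2,2/\varepsilon]$. Put $g_t(\lambda)=\zeta(\lambda)\lambda^{-1/4}e^{-t\sqrt\lambda}$.

Call a site $x$ *regular* if both of the following hold:

1. Distinct sites in $B(x,2L)$ are more than $L^{-2}$ apart.
2. Every site $w\in B(x,L)$ has $\rho_w<L/4$.

For regular $x$, let $\tilde K=K/N_x^2$, and let $K'$ be the principal submatrix of $\tilde K$ on $B(x,L)$. Dividing by $N_x^2$ does not change $D_{xy}$, and it will remove the lapse from the final answer. Both regularity and $K'$ are determined by the sites in $B(x,2L)$, even outside $\mathcal G$. That ball contains at most $CL^{3d}$ sites, and all neighbors of $x$ lie in $B(x,L/2)$.

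Define $D'_{xy}$ by formula (6), with $K_{xy}$ replaced by $\tilde K_{xy}$ and $u_z$ replaced by $g_t(K')e_z$. Set

$$
D_L=\sum_{{\rm cut},\ x\ \rm regular}D'_{xy}.
$$

**Lemma 4.** *There is a function $\delta(\varepsilon,L)$, tending to zero as $L\to\infty$ at fixed $\varepsilon$, such that for small $a$*

$$
a^{d-1}\,\mathbb E\big[\|\Pi D\Pi-D_L\|_1;\mathcal G\big]\le CA(\Omega)\big[\varepsilon^{1/4}+\delta(\varepsilon,L)+L^{-1}\big].\tag{18}
$$

*Proof.* There are three errors to estimate.

*Irregular sites.* With $x$ and $y$ added, the Mecke formula and (10) bound the probability that $x$ is irregular by $1_{\{\ell_{xy}\le L^{-2}\}}+CL^{-d}$. By (16), Cauchy–Schwarz, (11) and (12), the omitted bonds contribute at most $CA(\Omega)/L$ to (18).

*The spectral cutoff.* For small $a$ we have $\zeta(\tilde K)\Pi=\zeta(\tilde K)$. By (9), the low modes contribute at most $Cm_z\varepsilon^{1/2}$ to $\|\Pi-\zeta(\tilde K)\|_z^2$. The high modes contribute at most $C\varepsilon$. Equation (7) therefore gives

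$$
\|\Pi D_{xy}\Pi-\zeta(\tilde K)D_{xy}\zeta(\tilde K)\|_1\le C\varepsilon^{1/4}b_{xy}.
$$

*The spatial cutoff.* Let $\eta$ be a function with Lipschitz constant $2/L$ that equals 1 on $B(x,L/2)$ and vanishes outside $B(x,L)$. For vectors $q,q'$ with corresponding fields $\varphi,\varphi'$,

$$
|\langle q',[K,\eta]q\rangle|\le C\sum_{\rm bonds}c_{vw}|\eta_w-\eta_v|\,\big|\varphi'_v(\varphi_w-\varphi_v)-\varphi_v(\varphi'_w-\varphi'_v)\big|.
$$

By Cauchy–Schwarz and Lemma 1, this is at most

$$
\frac CL\big(\|q'\|\,\|K^{1/2}q\|+\|q\|\,\|K^{1/2}q'\|\big).
$$

Put $R=(1+\tilde K)^{-1}$ and $R'=(1+K')^{-1}$, the latter extended by zero. The operators $R$, $R'$, $\tilde K^{1/2}R$ and $\tilde K^{1/2}R'$ all have norm at most 1. Since $\eta$ is supported in $B(x,L)$,

$$
R\eta-\eta R'=R[\eta,\tilde K]R',\qquad R'\eta-\eta R'=R'[\eta,\tilde K]R'.
$$

Both therefore have norm at most $C/L$. Telescoping gives $\|(R^n-R'^n)\eta\|\le Cn/L$.

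Each $g_t$ is a uniform limit of polynomials in $(1+\lambda)^{-1}$ without constant term, and $\eta e_z=e_z$ for $z=x,y$. Hence

$$
\|g_t(\tilde K)e_z-g_t(K')e_z\|\to0\qquad(L\to\infty),
$$

uniformly in $a$ and in the configuration. This norm is at most $2\sup|g_t|\le C_\varepsilon e^{-t\sqrt{\varepsilon/2}}$. Dominated convergence in (6) now gives

$$
\|\zeta(\tilde K)D_{xy}\zeta(\tilde K)-D'_{xy}\|_1\le\delta(\varepsilon,L)\,b_{xy}.
$$

Sum the last two errors over cut bonds, using (13). ∎

Each $D'_{xy}$ has norm at most $C_\varepsilon L^4$ and acts on at most $CL^{3d}$ sites. By the separation condition, each site is involved in at most $CL^{6d}$ of these terms. So $\|D_L\|$ is bounded independently of $a$ and $X$, and $\operatorname{rank}D_L\le CL^{3d}\sum_{\rm cut}b_{xy}$.

Choose real polynomials $p_k$, with $p_k(0)=0$, that converge to $f$ uniformly on compact sets. By (13), at fixed $\varepsilon$ and $L$,

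$$
a^{d-1}\,\mathbb E\big[|\operatorname{Tr}f(D_L)-\operatorname{Tr}p_k(D_L)|;\mathcal G\big]\le\delta'_k\,A(\Omega),\qquad \delta'_k\to0,\tag{19}
$$

uniformly for small $a$.

### The flat limit

It remains to evaluate $Z=\operatorname{Tr}p_k(D_L)$. We compare with Euclidean space locally, as is customary for point processes on manifolds [23].

**Lemma 5.** *There is a number $\kappa(\varepsilon,L,k)$, independent of $M,h,N,V$ and $\Omega$, such that*

$$
\mathbb E\big|a^{d-1}Z-\kappa(\varepsilon,L,k)A(\Omega)\big|\to0.
$$

*Proof.* In this proof constants may depend on $\varepsilon,L,k$. Write

$$
Z=\int_MF(u)\,du,\qquad F(u)=\sum_{w\in X\cap B(u,1)}\frac{\langle e_w,p_k(D_L)e_w\rangle}{\operatorname{vol}B(w,1)}.
$$

A nonzero term requires a regular site within distance $L$ of $w$. This bounds the number of terms, so $|F|\le C$. The matrix $D_L$ has range $2L$, so $F(u)$ depends only on the data within distance $(2\deg p_k+5)L$ of $u$.

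Moreover, $F(u)=0$ unless $B(u,2L)$ contains sites both inside and outside $\Omega$. Let $\tau$ be the perimeter measure of $\Omega$ in lattice units, whose total mass is $a^{1-d}A(\Omega)$. With $B=B(u,2L)$, the relative isoperimetric inequality [16] gives

$$
\mathbb E|F(u)|\le C\min\{\operatorname{vol}(B\cap\Omega),\operatorname{vol}(B\setminus\Omega)\}\le C\tau(B).\tag{20}
$$

Distant values of $F$ are independent. Hence $\operatorname{Var}Z\le C\int\mathbb EF(u)^2du\le Ca^{1-d}A(\Omega)$, and the variance of $a^{d-1}Z$ tends to zero.

For the mean, put $\Phi_a=\mathbb EF$ and use Fubini's theorem:

$$
\mathbb EZ=\int I_a(z)\,\tau(dz),\qquad I_a(z)=\int_{B(z,2L)}\frac{\Phi_a(u)}{\tau(B(u,2L))}\,du,
$$

with $0/0=0$. By (20), $|I_a|\le C$. The measure $a^{d-1}\tau$ on $M$ does not depend on $a$, so it suffices to find the limit of $I_a(z)$ for almost every $z$.

Use normal coordinates at $z$, in lattice units. The metric converges smoothly to the Euclidean one on bounded sets, while $N/N(z)\to1$ and $a^2V\to0$. By De Giorgi's blow-up theorem [16], for almost every $z$ the set $\Omega$ converges locally in $L^1$ to a half-space, say $\{u_1<0\}$. Also $\tau$ converges weakly to the area measure $\tau_0$ of the plane $u_1=0$.

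We claim that $\Phi_a(u)\to\Phi_0(u_1)$, the same quantity computed for this half-space in $\mathbb R^d$, with $N=1$ and $V=0$. On a bounded set, the Poisson process with its inside and outside labels converges in total variation. It is therefore enough to check that $F(u)$ converges for almost every fixed labeled configuration.

- Ties in the distance and radius conditions defining $F$ have probability zero, because a dilation rescales all distances and cell radii. Without ties, these conditions are stable under small changes of the metric.
- Bisectors converge in $C^1$ to hyperplanes, and different Euclidean faces meet in codimension two. Dominated convergence then gives convergence of the volumes and face areas of bounded cells.
- Each $D'_{xy}$ is a continuous function of the finite matrix $K'$.

As $F$ is bounded, the claim follows.

For $|u|<2L$ we have $\tau(B(u,2L))\to\tau_0(B(u,2L))>0$. The limit equals the area of the slice of $B(0,2L)$ at height $u_1$. Dominated convergence gives

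$$
I_a(z)\to\int_{-2L}^{2L}\Phi_0(s)\,ds=:\kappa(\varepsilon,L,k).\tag{21}
$$

This number is defined entirely in flat space. ∎

## IV. Entropy in the Einstein universe and other static space-times

**Theorem 1.** *For each $d\ge3$ and $1/2\le\alpha<\infty$ there is a constant $0<\kappa_\alpha<\infty$, depending only on $d$ and $\alpha$, with the following property. For every space-time and potential as in Sec. II, and every Borel set $\Omega$,*

$$
\lim_{a\to0}a^{d-1}\,\mathbb ES_\alpha(\Omega)=\kappa_\alpha A(\Omega)\quad\text{in }[0,\infty].
$$

*If $A(\Omega)<\infty$, the law also holds for a typical lattice:*

$$
\mathbb E\big|a^{d-1}S_\alpha(\Omega)-\kappa_\alpha A(\Omega)\big|\to0.
$$

*Proof.* Suppose first that $A(\Omega)<\infty$, and set

$$
\Delta(\varepsilon,L,k)=\limsup_{a\to0}\mathbb E\big|a^{d-1}S_\alpha-\kappa(\varepsilon,L,k)A(\Omega)\big|.
$$

The complement of $\mathcal G$ does not contribute, since $|Z|\le C_{\varepsilon,L,k}\,a^{-d}$ and its probability is exponentially small. Equations (5), (15), (18), (19) and Lemma 5 give

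$$
\limsup_{\varepsilon\to0}\ \limsup_{L\to\infty}\ \limsup_{k\to\infty}\ \Delta(\varepsilon,L,k)=0.\tag{22}
$$

Apply this first to a slab in a flat torus, with $N=V=1$. The upper and lower limits of $a^{d-1}\mathbb ES_\alpha/A$ both lie within $\Delta/A$ of $\kappa(\varepsilon,L,k)$. They therefore have a common finite value $\kappa_\alpha$, and $|\kappa(\varepsilon,L,k)-\kappa_\alpha|$ vanishes in the iterated limit (22). Applying (22) to an arbitrary space-time and region now proves the second statement, with this same $\kappa_\alpha$.

It remains to prove positivity and to treat infinite area. Return to the original units of length. Take a smooth, nonzero $\psi\ge0$ supported in $(1,2)$, and let $\psi_a(x,y)$ be $\psi(\ell_{xy}/a)$ normalized to unit integral in $y$. Then $\psi_a\le Ca^{-d}$, $|\nabla_x\psi_a|\le Ca^{-d-1}$ and $\int\nabla_x\psi_a\,dy=0$. The function $v_a(x)=\int\psi_a(x,y)1_\Omega(y)\,dy$ consequently satisfies

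$$
\|\nabla v_a\|_1\le CJ_a(\Omega),\qquad\|v_a-1_\Omega\|_1\le CaJ_a(\Omega).\tag{23}
$$

Total variation is lower semicontinuous in $L^1$, so $A(\Omega)\le C\liminf J_a(\Omega)$. By Lemma 3,

$$
\liminf_{a\to0}a^{d-1}\mathbb ES_\alpha\ge cA(\Omega).
$$

This gives $\kappa_\alpha>0$, and also the first statement when $A(\Omega)=\infty$. ∎

The Einstein universe has $N=1$, with $M$ a round three-sphere of radius $R_0$. For the ball of angular radius $\chi$, Theorem 1 gives

$$
S=\kappa_1\,\frac{4\pi R_0^2\sin^2\chi}{a^2}+o(a^{-2}),
$$

where the error is understood in mean absolute value. The constant $\kappa_1$ is that of a plane in flat space. This establishes, for the covariant regulator, the independence of $R_0$ observed in Ref. [3].

One may ask whether a different region of the same volume can have less entropy. Theorem 1 does not settle this for regions that vary with $a$, such as boundaries corrugated on the scale of the cutoff. The symmetry of the Einstein universe allows us to cover them too.

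**Theorem 2.** *Let $M$ be a round sphere, with $N=1$ and $V$ spatially constant. Let $\Omega_a$ be deterministic Borel sets whose volumes tend to $v\in(0,\operatorname{vol}M)$. Let $A_v$ be the boundary area of a geodesic ball of volume $v$. Then*

$$
\liminf_{a\to0}a^{d-1}\mathbb ES(\Omega_a)\ge\kappa_1A_v.
$$

*If $a^{d-1}\mathbb ES(\Omega_a)\to\kappa_1A_v$, then the $L^1$ distance from $\Omega_a$ to the set of such balls tends to zero.*

*Proof.* We work in the original units. Take any sequence $a\to0$ along which $a^{d-1}\mathbb ES(\Omega_a)$ has a finite limit $s_*$. By (14), (23) and compactness in $BV$ [16], a subsequence of the $\Omega_a$ converges in $L^1$ to a set $\Omega$ of volume $v$. We show that $s_*\ge\kappa_1A(\Omega)$.

For a bounded Borel function $w$ on $M$, define

$$
\mathcal S_a(w)=a^{d-1}\,\mathbb E\int_{-\infty}^\infty S(\{w>t\})\,dt.
$$

For each lattice, $S$ is submodular by strong subadditivity [24], and it vanishes on the empty set and on the set of all sites. The integral is then the Lovász extension of $S$, which is convex and positively homogeneous in the values $w|_X$ [25]. Convexity of this kind has been used for continuum limits of discrete perimeters [26].

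Let $\phi$ be a smooth probability density on $SO(d+1)$, and put

$$
w_a=\int1_{g\Omega_a}\,\phi(g)\,dg,\qquad w=\int1_{g\Omega}\,\phi(g)\,dg.
$$

Apply Jensen's inequality for each lattice, and then use the rotation invariance of its distribution. This gives $\mathcal S_a(w_a)\le a^{d-1}\mathbb ES(\Omega_a)$.

Averaging with $\phi$ is an integral operator on $M$ with a smooth kernel, so $w_a\to w$ in $C^1$. By (14) and the coarea formula,

$$
\mathcal S_a(w-w_a)\le C\big(\|\nabla(w-w_a)\|_1+\beta_a\big)\to0.
$$

Convexity and homogeneity give $\mathcal S_a(w)\le\mathcal S_a(w_a)+\mathcal S_a(w-w_a)$. Fatou's lemma and Theorem 1 then yield

$$
s_*\ge\liminf_{a\to0}\mathcal S_a(w)\ge\kappa_1\int A(\{w>t\})\,dt=\kappa_1\|\nabla w\|_1.
$$

Let $\phi$ concentrate at the identity. Then $w\to1_\Omega$ in $L^1$, and lower semicontinuity gives $s_*\ge\kappa_1A(\Omega)$.

The isoperimetric theorem on the sphere states that $A(\Omega)\ge A_v$, with equality only for geodesic balls, up to null sets [27]. Both assertions follow. ∎

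## V. Conclusions

With a covariant lattice cutoff, the leading vacuum entropy of a free scalar field is the boundary area times a constant fixed in flat space. This holds in every closed static space-time with at least three space dimensions, and a region obeys the area law exactly when it has finite perimeter. In the Einstein universe, spheres minimize the leading term at fixed enclosed volume.

The proof also explains the insensitivity to curvature seen in Ref. [3]. Although the field is gapless in lattice units, Lemma 4 shows that an arbitrarily large fraction of the entropy is determined within a fixed number of lattice spacings of the boundary. On that scale the space is flat and the boundary is a plane.

Several questions remain open. Equations (21) and (22) characterize $\kappa_\alpha$, but we have not evaluated it. It depends on the regulator and need not equal the radial-lattice coefficient. Our error estimate does not resolve the logarithmic terms of Refs. [4,5]. Finally, the bound (16) uses $d\ge3$, so two space dimensions would need a further infrared estimate.
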